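\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\title{The Size of the Optimal Menu\\ in Screening with Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller designs a menu of qualities together with the information that buyers have about their values. Bergemann, Heumann and Morris showed that the optimal menu is finite when values and qualities are bounded. We determine how long it can be.

For any value distribution with finite mean $\mu$ and qualities at most $q_h$, every optimal mechanism is finite. If it has $K$ items, then a menu with $n<K$ items comes within $200\,\mu q_h(5/27)^{n/2}/(K-n)$ of the optimal profit. For all $n$ and $K$, this bound is sharp up to the absolute constant.

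With convex marginal cost, we find exact thresholds for the ratio of the highest to the lowest value. It must exceed $(3+\sqrt5)/2$ to support two items, and $2^K-1$ to support $K\geq3$ items.

\medskip
\noindent\textsc{Jel Classification: }D42, D82, D83.
\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation}

An online seller often knows better than its customers which version of a product suits them. It then makes two decisions at once: which versions to list, and how much to reveal through its recommendations. A longer list matches buyers and qualities more closely, but the information needed to choose from it creates rents. How long should the list be?

Bergemann, Heumann and Morris (2026a), henceforth BHM, pose this problem in the model of Mussa and Rosen (1978). Their main theorem says that, with bounded values and qualities, every optimal mechanism is finite. The theorem does not say how many items are used. For a fixed inventory with qualities in $[q_l,q_h]$, BHM add that there are fewer than $q_h/q_l$ items. That bound is silent when low qualities are available, and it does not say how much the items contribute to profit. We provide three results that make the finiteness theorem quantitative.

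First, we bound the length of the menu and the value of variety in a single inequality. Let $\Pi^*$ be the optimal profit and $\Pi_n$ the profit attainable with $n$ items. Theorem \ref{thm:main} shows that every optimal mechanism is finite, and that its number of items $K$ satisfies
\[
(K-n)\,(\Pi^*-\Pi_n)\leq200\,\mu q_h\left(\frac5{27}\right)^{n/2},\qquad 1\leq n<K.
\]
Here $\mu$ is the mean value. The result covers all the cost functions of BHM, and values need not be bounded. With $n=1$, it bounds $K$ explicitly whenever a single item is not optimal. For general $n$, it says that the loss from a short menu falls exponentially in the length of the menu.

Second, we show that this is the correct bound. For every $n<K$, Theorem \ref{thm:sharp} gives an environment in which the inequality is reversed once $200$ is replaced by $1/500$. Thus neither the base $5/27$ nor the factor $K-n$ can be improved.

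Third, we count items in the classic case of a separable cost with convex marginal cost. For values in $[v_l,v_h]$, Theorem \ref{thm:mr} gives $K<\log_2(5v_h/\mu)$ for every distribution. It also identifies exactly how large $v_h/v_l$ must be for $K$ items to be optimal in some such environment.

The argument rests on a symmetry between qualities and values. In an optimal menu, quality increments rise along the menu, while value increments, weighted by demand, fall. If either sequence changes slowly, the other must change quickly. The contribution of an item is governed by the product of the two increments, so only a few consecutive items can matter. To get the exact rate it is not enough to pool one pair of items at a time, because pooling one pair makes it more attractive to pool the next.

\subsection{Related Literature}

The model is that of BHM, who combine screening with Bayesian persuasion (Kamenica and Gentzkow, 2011) and allow for the fixed inventory of Loertscher and Muir (2022). We cite their results by the numbering of the arXiv version. We take from them the formulation in quantiles, the calculation for pooling two adjacent items, and the observation that quality increments increase. Our proof of finiteness refines their idea of pooling a short interval. They work at a point where both quantile functions have positive derivatives. We replace that step with the ironing of Myerson (1981), which also covers singular distributions. Bergemann, Heumann and Morris (2026b) survey the approach, which builds on Kleiner, Moldovanu and Strack (2021).

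BHM also give sufficient conditions for a single item. One is convex marginal cost together with a shape restriction on the density. Another, reported from their working paper, is a cost $q^\eta$ with $v_h/v_l<\eta$. Theorem \ref{thm:mr} imposes no shape restriction and treats any number of items. For quadratic cost, it raises the single-item threshold from $2$ to its exact value.

When buyers know their values, the loss from $n$ items is of order $1/n^2$ (Wilson, 1989; Bergemann, Yeh and Zhang, 2021). Control over information turns this polynomial rate into an exponential one. Bergemann and Pesendorfer (2007) obtain finite partitions in auctions, and Cai, Li and Wu (2024) study their computation. Balcan, Pagare and Singh (2026) give learning and approximation algorithms for the model of BHM, with guarantees that use the bound $q_h/q_l$ on menu size.

\section{Model}

\subsection{Payoffs}

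There is a unit mass of buyers. A buyer with value $v$ who pays $p$ for quality $q\in[0,q_h]$ obtains $vq-p$, where $q_h<\infty$ and $q=0$ means no purchase. Values have a latent distribution $F$ on $\mathbb R_+$ with mean $\mu\in(0,\infty)$.

We describe distributions by their right-continuous quantile functions on $[0,1)$. Supplying qualities with quantile function $X$ costs $C(X)\in[0,\infty]$, with $C(0)<\infty$. Cost is monotone in the increasing convex order:
\[
\int_t^1X'\leq\int_t^1X\ \text{ for all }t\quad\Longrightarrow\quad C(X')\leq C(X).
\]
There are two leading cases. With a \emph{separable cost}, $C(X)=\int_0^1c(X(t))\,dt$ for a continuous, increasing and convex $c$. With a \emph{fixed inventory} $G$, the cost is zero if $\int_t^1X\leq\int_t^1G^{-1}$ for all $t$, and infinite otherwise.

\subsection{Mechanism}

The seller chooses a signal and a public menu. The signal is summarized by the quantile function $W$ of the buyers' expected values. It is feasible if and only if
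\[
\int_t^1W\leq\int_t^1F^{-1}\quad\text{for all }t,\text{ with equality at }t=0.
\]
The buyer at quantile $t$ purchases $X(t)$. By the envelope formula (BHM, Proposition 2), the seller's profit is
\begin{equation}\label{eq:profit}
\int_{[0,1)}r(t)\,dX(t)-C(X),\qquad r(t)\triangleq(1-t)W(t),
\end{equation}
where $X(0^-)=0$. Note that $r(t)\leq\int_t^1F^{-1}\leq\mu$. We set $r(1)=0$.

As in BHM, a \emph{mechanism} is a feasible pair $(W,X)$ in which equally informed buyers choose alike and excluded buyers are pooled:
\begin{itemize}
\item[(M)] $X$ is constant on every open interval on which $W$ is constant, and $W$ is constant on the interior of $\{X=0\}$.
\end{itemize}
The \emph{items} are the positive values of $X$. A mechanism is \emph{finite} if $W$ and $X$ take finitely many values.

We use three operations: averaging $W$ over an interval, averaging $X$ over an interval, and setting $X=0$ on an initial interval. Each preserves feasibility and weakly lowers cost. Averaging $X$ over $[s,t)$ moves the mass of $dX$ at each $x\in(s,t)$ to the two endpoints, with the share $(t-x)/(t-s)$ going to $s$.

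\subsection{Profit Maximizing Mechanism}

Let $\Pi^*$ be the supremum of profit, and $\Pi_n$ the supremum over mechanisms with at most $n$ items.

Condition (M) can always be restored without loss, by averaging $X$ over the intervals where $W$ is constant and then averaging $W$ over the excluded buyers. If there are finitely many items, we can first average $W$ over the buyers of each item, and then the number of items does not rise. Deviations therefore need not satisfy (M).

The following lemma ensures that optimal mechanisms exist in both leading cases. Theorem \ref{thm:main} does not use it.

\begin{lemma}[Compactness]\label{lem:compact}\quad\newline
Let $C$ be lower semicontinuous under almost everywhere convergence. Let $(W_m,X_m)$ be feasible for $F_m$, where either $F_m=F$, or $F_m\to F$ weakly within a common bounded support. Then a subsequence converges almost everywhere to a pair that is feasible for $F$, and whose profit is at least the upper limit of the profits along the subsequence. In particular, an optimal mechanism exists.
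\end{lemma}

\section{Pooling with Finitely Many Items}\label{sec:pool}

We begin with a mechanism that has qualities $0<q_1<\dots<q_K$, where item $k$ is bought by a mass $f_k$ of buyers with a common expected value $w_k$. By (M), $w_1<\dots<w_K$. Let $S_k=\sum_{l\geq k}f_l$. With $q_0=w_0=0$, define
\[
d_k\triangleq q_k-q_{k-1},\qquad e_k\triangleq S_k(w_k-w_{k-1}),\qquad r_k\triangleq S_kw_k,\qquad h_k\triangleq\frac{f_k}{S_k}.
\]
Thus $d_k$ is the quality increment, $e_k$ is the value increment weighted by demand, and $h_k$ is the hazard rate. We set $S_{K+1}=d_{K+1}=e_{K+1}=r_{K+1}=0$. Revenue is $\sum_kd_kr_k$, and
\begin{equation}\label{eq:budget}
\sum_kd_k\leq q_h,\qquad\sum_ke_k=\sum_kf_kw_k\leq\mu.
\end{equation}

For $2\leq k\leq K$, \emph{pooling at $k$} means averaging both $W$ and $X$ over the buyers of items $k-1$ and $k$. Let
\[
H_k\triangleq h_{k-1}+h_k-h_{k-1}h_k,\qquad A_k\triangleq\frac{h_{k-1}}{H_k}d_k,\qquad B_k\triangleq\frac{h_k}{H_k}e_k.
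\]
Since $H_k=(f_{k-1}+f_k)/S_{k-1}$, the pooled quality is $q_k-A_k$ and the pooled value is $w_{k-1}+B_k/S_{k-1}$. Also, $0<A_k\leq d_k$ and $0<B_k\leq e_k$.

\begin{lemma}[Pooling Adjacent Items]\label{lem:pool}\quad\newline
Pooling at $k$ reduces revenue by
\[
\ell_k\triangleq A_kB_k-d_{k-1}B_k-A_ke_{k+1}.
\]
Pooling simultaneously at $i,i+2,\dots,j$ reduces revenue by
\begin{equation}\label{eq:multi}
(\ell_i+\ell_{i+2}+\dots+\ell_j)-(A_iB_{i+2}+\dots+A_{j-2}B_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=f_k/(f_{k-1}+f_k)$, so that $A_k=(1-\beta)d_k$. Pooling replaces the revenue terms with indices $k-1$, $k$ and $k+1$ by
\[
(d_{k-1}+\beta d_k)(r_{k-1}+B_k)+(d_{k+1}+A_k)r_{k+1}.
\]
Since $S_k=\beta S_{k-1}+(1-\beta)S_{k+1}$, we have
\[
\beta r_{k-1}+(1-\beta)r_{k+1}-r_k=(1-\beta)e_{k+1}-B_k.
\]
Substituting gives the change $-\ell_k$. If we also pool at $k+2$, then $r_{k+1}$ rises by $B_{k+2}$, and the additional increment $A_k$ earns $A_kB_{k+2}$ more. There are no other interactions.
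\end{proof}

In an optimal mechanism, $\ell_k\geq0$. Moreover, excluding the buyers of the first item changes revenue by $d_1(r_2-r_1)$, where $r_1=e_1$ and $r_2=e_2+(1-h_1)e_1$. We thus obtain the following result.

\begin{proposition}[Monotone Increments]\label{prop:mono}\quad\newline
A finite optimal mechanism satisfies $e_2\leq h_1e_1$ and
\begin{equation}\label{eq:single}
\frac{d_{k-1}}{A_k}+\frac{e_{k+1}}{B_k}\leq1,\qquad2\leq k\leq K.
\end{equation}
In particular, $d_{k-1}\leq A_k\leq d_k$ and $e_{k+1}\leq B_k\leq e_k$.
\end{proposition}

The monotonicity of $d_k$ is the convex menu property of BHM. It prevents items from accumulating at the top, and the monotonicity of $e_k$ plays the same role at the bottom.

\section{The Optimality of a Short Menu}\label{sec:main}

Section \ref{sec:state} states the main result. Section \ref{sec:finite} proves finiteness. Section \ref{sec:decay} shows that the increments change at a geometric rate, and Section \ref{sec:trunc} uses this to shorten the menu. Section \ref{sec:sharp} shows that the bound is sharp. Throughout, $\theta\triangleq5/27$.

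\subsection{Menu Size and the Value of Variety}\label{sec:state}

\begin{theorem}[Optimality of a Short Menu]\label{thm:main}\quad\newline
Every optimal mechanism is finite. If an optimal mechanism has $K$ items, then for every $1\leq n<K$,
\begin{equation}\label{eq:main}
\Pi^*-\Pi_n\leq\frac{200\,\mu q_h}{K-n}\left(\frac5{27}\right)^{n/2}.
\end{equation}
\end{theorem}

The short menu has a simple form. It keeps $n$ consecutive pools of the optimal mechanism, excludes the buyers below them, and merges the buyers above them into the highest pool that is kept. We record two consequences.

\begin{corollary}[Number of Items and Rate of Approximation]\quad\newline
Suppose that an optimal mechanism exists.
\begin{enumerate}
\item If $\Pi^*>\Pi_1$, every optimal mechanism has at most $1+87\,\mu q_h/(\Pi^*-\Pi_1)$ items.
\item For $\varepsilon\in(0,1)$, if $n\geq1.19\ln(1/\varepsilon)+7$, then $\Pi^*-\Pi_n\leq\varepsilon\mu q_h$.
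\end{enumerate}
\end{corollary}

The first bound can be used without solving the seller's problem. Any mechanism that improves on the best single item gives a lower bound on the denominator.

\subsection{Optimality of a Finite Mechanism}\label{sec:finite}

\begin{proposition}[Finiteness]\label{prop:finite}\quad\newline
Every optimal mechanism is finite.
\end{proposition}

\begin{proof}
Let $(W,X)$ be optimal, and let $\Sigma\subset[0,1)$ be the support of $dX$.

\emph{Step 1: Ironing.} The function $r$ is upper semicontinuous on $[0,1]$. Let $\hat r$ be the least concave and nonincreasing function above $r$. It is continuous, with $\hat r(1)=0$. Each component of the relatively open set $\{r<\hat r\}$ has one of two forms. It is either an interval $(a,b)$ on which $\hat r$ is affine, with $r=\hat r$ at both ends, or an interval $[0,b)$ on which $\hat r=r(b)$.

If $dX$ gave positive mass to a component, then averaging $X$ over $[a,b)$ in the first case, or setting $X=0$ on $[0,b)$ in the second, would strictly raise revenue. Hence $r=\hat r$ on $\Sigma$.

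\emph{Step 2: There is no strictly decreasing sequence in $\Sigma$.} Suppose that there is one, with limit $s$. Then $s\in\Sigma$. Let $-\phi$ be the right derivative of $\hat r$ at $s$. By concavity and monotonicity, $0\leq\phi\leq W(s)$. If $\phi=W(s)$, then $r(t)\leq(1-t)W(s)$ for $t>s$. So $W$, and by (M) also $X$, would be constant above $s$, a contradiction. Hence $a\triangleq W(s)-\phi>0$. As $u\downarrow s$ within $\Sigma$,
\begin{equation}\label{eq:slope}
(1-u)\big(W(u)-W(s)\big)=r(u)-r(s)+(u-s)W(s)=(a+o(1))(u-s).
\end{equation}

Given such a $u$, let $t$ be the least point of $\Sigma$ with $t-s\geq2(u-s)$. For $u$ close to $s$ it exists, and $t\to s$ as $u\to s$. Every $x\in\Sigma\cap(s,t)$ satisfies $x-s<2(u-s)$. Let
\[
m\triangleq\int_{(s,t)}\frac{t-x}{t-s}\,dX(x)>0.
\]
First average $X$ over $[s,t)$. The slope of $\hat r$ varies by $o(1)$ on $(s,t)$. So at $x$, the function $\hat r$ exceeds its chord over $[s,t]$ by at most $o(1)(x-s)(t-x)/(t-s)$. Since $r=\hat r$ on $\Sigma$, revenue falls by at most $o(1)(u-s)m$.

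Now $dX$ has mass at least $m$ at $s$, and none in $(s,t)$. Next average $W$ over $[s,t)$. As $t-u\geq(t-s)/2$, this raises $W(s)$ by at least $(W(u)-W(s))/2$. By \eqref{eq:slope}, revenue rises by at least $(a/2+o(1))(u-s)m$. The net change is positive for $u$ close to $s$, a contradiction.

\emph{Step 3: $\Sigma$ is finite.} By Step 2, $\Sigma$ is well ordered. If it is infinite, its first elements $t_1<t_2<\cdots$ are isolated, and so they are atoms of $dX$ with sizes $d_1,d_2,\dots$. On each $[t_k,t_{k+1})$, the function $W$ is constant, because otherwise averaging it would raise $r(t_k)$ and hence revenue. The calculation of $\ell_k$ involves only three consecutive items, so it applies here and gives $d_{k-1}\leq d_k$. This contradicts $\sum_kd_k\leq q_h$.

Thus $\Sigma$ is finite. The same averaging argument shows that $W$ is constant on the buyers of each item.
\end{proof}

\subsection{Geometric Change of the Increments}\label{sec:decay}

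By \eqref{eq:single}, $d_{k-1}e_{k+1}\leq d_ke_k/4$. This already gives a geometric rate, but not the right one. The interaction terms in \eqref{eq:multi} improve $1/4$ to $5/27$.

\begin{proposition}[Geometric Change]\label{prop:decay}\quad\newline
In an optimal mechanism, $d_ie_j\leq10\,\theta^{\,j-i}\,d_je_i$ for all $1\leq i<j\leq K$.
\end{proposition}

\begin{proof}
For $j-i=1$ the claim follows from monotonicity, and for $j-i=2$ from the inequality just stated. Assume that $j-i\geq3$.

\emph{Step 1: Dividing the interaction terms.} For $3\leq k\leq K-1$, let $I_k=A_{k-1}B_{k+1}$. Define
\[
\hat\ell_2=\ell_2,\qquad\hat\ell_3=\ell_3,\qquad\hat\ell_{k+1}=\ell_{k+1}-\max\{I_k-\hat\ell_{k-1},0\}.
\]
By induction, each $\hat\ell_k$ is an expression of the form \eqref{eq:multi} ending at $k$. By optimality, it is nonnegative. Define $\lambda_k\in[0,1]$ by $\lambda_kI_k=\max\{I_k-\hat\ell_{k-1},0\}$. Then $(1-\lambda_k)I_k\leq\hat\ell_{k-1}$, and so
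\[
\ell_k\geq\lambda_{k-1}I_{k-1}+(1-\lambda_{k+1})I_{k+1},
\]
where undefined terms are zero. Dividing by $A_kB_k$,
\begin{equation}\label{eq:split}
\frac{d_{k-1}+\lambda_{k-1}A_{k-2}}{A_k}+\frac{e_{k+1}+(1-\lambda_{k+1})B_{k+2}}{B_k}\leq1.
\end{equation}

\emph{Step 2: Passing to ratios.} For $i<k<j$, let $\alpha_k=A_{k-1}/A_k$ and $\gamma_k=B_{k+1}/B_k$, except that $\alpha_{i+1}=d_i/A_{i+1}$ and $\gamma_{j-1}=e_j/B_{j-1}$. Let
\[
P_k=1+\lambda_k\alpha_k,\qquad Q_k=1+(1-\lambda_k)\gamma_k\qquad\text{for }i+2\leq k\leq j-2,
\]
and $P_k=Q_k=1$ otherwise. Since $A_{k-1}\leq d_{k-1}$ and $B_{k+1}\leq e_{k+1}$, inequality \eqref{eq:split} gives
\begin{equation}\label{eq:ratio}
\alpha_kP_{k-1}+\gamma_kQ_{k+1}\leq1,\qquad i<k<j.
\end{equation}

\emph{Step 3: A telescoping bound.} We claim that for $i+2\leq k\leq j-2$,
\begin{equation}\label{eq:tele}
\alpha_k\gamma_k\leq\theta\left(\frac{P_kQ_k}{P_{k-1}Q_{k+1}}\right)^{4/5}.
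\end{equation}
Write $a=\alpha_kP_{k-1}$ and $b=\gamma_kQ_{k+1}$, so that $a+b\leq1$. Suppose that $\alpha_k\leq\gamma_k$; the other case is symmetric. Then $P_kQ_k\geq1+\alpha_k$ and $\gamma_k\leq b$. Hence
\[
(\alpha_k\gamma_k)^5\left(\frac{P_{k-1}Q_{k+1}}{P_kQ_k}\right)^4
=\frac{\alpha_k\gamma_k\,a^4b^4}{(P_kQ_k)^4}
\leq\frac{\alpha_k}{(1+\alpha_k)^4}\,a^4b^5
\leq\frac{27}{256}\cdot\frac{4^45^5}{9^9}=\theta^5.
\]
The two maxima are attained at $\alpha_k=1/3$ and at $(a,b)=(4/9,5/9)$. This proves \eqref{eq:tele}.

Multiplying \eqref{eq:tele} over $k$ gives
\[
\prod_{k=i+2}^{j-2}\alpha_k\gamma_k\leq\theta^{\,j-i-3}(P_{j-2}Q_{i+2})^{4/5}\leq\theta^{\,j-i-3}P_{j-2}Q_{i+2}.
\]
At the two ends, \eqref{eq:ratio} gives $\alpha_{i+1}\gamma_{i+1}Q_{i+2}\leq1/4$ and $\alpha_{j-1}\gamma_{j-1}P_{j-2}\leq1/4$. Therefore
\[
\frac{d_ie_j}{d_je_i}\leq\frac{d_i}{A_{j-1}}\cdot\frac{e_j}{B_{i+1}}=\prod_{k=i+1}^{j-1}\alpha_k\gamma_k\leq\frac{\theta^{\,j-i-3}}{16}\leq10\,\theta^{\,j-i},
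\]
which is the claim.
\end{proof}

\subsection{Shortening the Menu}\label{sec:trunc}

Let $z_k\triangleq\sum_{l\geq k}d_lS_l/S_k$. This is the average quality of those who buy item $k$ or a higher one, less $q_{k-1}$. With $h_0\triangleq1$, the sequences $z_k$ and $r_k$ satisfy mirror-image recursions:
\begin{equation}\label{eq:rec}
z_k=d_k+(1-h_k)z_{k+1},\qquad r_k=e_k+(1-h_{k-1})r_{k-1}.
\end{equation}
The next lemma supplies the factor $K-n$.

\begin{lemma}[Distance from the Ends of the Menu]\label{lem:ends}\quad\newline
In an optimal mechanism,
\[
\sqrt{d_kz_k}\leq\frac{(2+\sqrt2)\,q_h}{K-k+1}\qquad\text{and}\qquad\sqrt{e_kr_k}\leq\frac{(2+\sqrt2)\,\mu}{k}.
\]
\end{lemma}

\begin{proof}
For the first bound we use only \eqref{eq:budget}, \eqref{eq:rec}, $h_K=1$, and the inequality $d_k\leq A_{k+1}$, which reads
\begin{equation}\label{eq:dh}
d_kH_{k+1}\leq h_kd_{k+1}.
\end{equation}
Since $H_{k+1}\geq\max\{h_k,h_{k+1}\}$, both $d_k$ and $d_k/h_k$ are nondecreasing. By \eqref{eq:rec}, $z_k$ is a weighted average of $d_k/h_k$ and $z_{k+1}$. Backward induction then gives $d_k/h_k\leq z_k\leq z_{k+1}$. In particular, $u_k\triangleq\sqrt{d_kz_k}$ is nondecreasing.

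Let $U_k\triangleq u_kh_k^{-1/4}\geq u_k$ and $U_{K+1}=0$. For $k<K$,
\[
U_k^2=d_k\sqrt{d_k\cdot\frac{d_k}{h_k}}+(1-h_k)\frac{d_k}{d_{k+1}}\sqrt{\frac{h_{k+1}}{h_k}}\;U_{k+1}^2\leq d_kU_k+\tfrac12U_{k+1}^2.
\]
The last step uses \eqref{eq:dh} and $H_{k+1}=h_k+(1-h_k)h_{k+1}\geq2\sqrt{h_k(1-h_k)h_{k+1}}$. It follows that $U_k\leq d_k+U_{k+1}/\sqrt2$, which also holds for $k=K$. Summing gives $\sum_ku_k\leq(2+\sqrt2)q_h$. The first bound now follows from the monotonicity of $u_k$.

For the second bound, Proposition \ref{prop:mono} gives $e_{k+1}H_k\leq h_ke_k$ for $1\leq k<K$, where $H_1=1$. So the same argument applies to the triples $(e_k,h_{k-1},r_k)$, read in the order $k=K,\dots,1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finiteness is Proposition \ref{prop:finite}. For $1\leq j\leq K-n+1$, let $j'=j+n-1$. Exclude the buyers of items below $j$, and average $W$ and $X$ over the buyers of items $j',\dots,K$. The result has $n$ items and no higher cost.

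The exclusion reduces revenue by at most $\mathcal L_j\triangleq\sum_{k<j}d_kr_k$. The averaging raises the quality of item $j'$ by $\sum_{l>j'}d_lS_l/S_{j'}$ and does not lower its buyers' expected value. It therefore reduces revenue by at most
\[
\sum_{l>j'}d_lS_l(w_l-w_{j'})=\sum_{i\geq j+n}e_iz_i\triangleq\mathcal U_j.
\]
Thus $\Pi^*-\Pi_n\leq\mathcal L_j+\mathcal U_j$, and it remains to choose $j$.

For $k<i$, Proposition \ref{prop:decay} and Lemma \ref{lem:ends} give
\[
(d_kr_k)(e_iz_i)\leq10\,\theta^{\,i-k}(e_kr_k)(d_iz_i)\leq\frac{10(2+\sqrt2)^4(\mu q_h)^2\,\theta^{\,i-k}}{k^2(K-i+1)^2}.
\]
Fix $j\leq K-n$ and let $M=K-n-j+1$. Write $k=j-a$ and $i=j+n+b$ with $a,b\geq0$. Then
\[
\frac1k\leq\frac{a+1}{j},\qquad\frac1{K-i+1}\leq\frac{b+1}{M},\qquad jM\geq K-n.
\]
Moreover, $\sum_{a\geq0}(a+1)^2\theta^a=(1+\theta)/(1-\theta)^3<2.2$. Summing over $k\leq j$ and $i\geq j+n$, and using $\sqrt{10}\,(2+\sqrt2)^2\cdot2.2<100$, we get
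\[
\mathcal L_{j+1}\,\mathcal U_j\leq\varepsilon^2,\qquad\text{where }\varepsilon\triangleq\frac{100\,\mu q_h\,\theta^{n/2}}{K-n}.
\]
Since $\mathcal L_1=0$, there is a largest $j\leq K-n+1$ with $\mathcal L_j\leq\varepsilon$. If $j=K-n+1$, then $\mathcal U_j=0$. Otherwise $\mathcal L_{j+1}>\varepsilon$, and so $\mathcal U_j<\varepsilon$. In both cases $\Pi^*-\Pi_n\leq2\varepsilon$.
\end{proof}

\subsection{Sharpness of the Bound}\label{sec:sharp}

\begin{theorem}[Sharpness]\label{thm:sharp}\quad\newline
For all integers $1\leq n<K$, there are a value distribution and a fixed inventory, both with finite support, such that every optimal mechanism has at least $K$ items and
\[
\Pi^*-\Pi_n\geq\frac{\mu q_h}{500\,(K-n)}\left(\frac5{27}\right)^{n/2}.
\]
\end{theorem}

The construction follows the equality cases in \eqref{eq:tele}. Each value is much rarer than the one below it. In the lower half of the menu, $d_{k-1}/d_k\approx1/3$ and $e_{k+1}/e_k\approx5/9$. In the upper half, the two ratios are exchanged. We then append $K-n-1$ items with nearly equal quality increments.

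The last step also settles the status of the bound of BHM. Whenever $K<q_h/q_l$, there is an environment with a fixed inventory on $[q_l,q_h]$ in which every optimal mechanism has at least $K$ items. So no better bound in terms of $q_h/q_l$ alone is possible.

\section{The Number of Items with Convex Marginal Cost}\label{sec:mr}

For a separable cost, qualities are tied to virtual values. This allows us to bound $K$ by the spread of values alone. In this section, $F$ is supported on $[v_l,v_h]$ with $v_h<\infty$. The cost $c$ is continuously differentiable with $c(0)=c'(0)=0$, and $c'$ is strictly increasing and convex. Define
\[
R_2\triangleq\frac{3+\sqrt5}2,\qquad R_K\triangleq2^K-1\quad\text{for }K\geq3.
\]

\begin{theorem}[Exact Thresholds]\label{thm:mr}\quad
\begin{enumerate}
\item If an optimal mechanism has $K$ items, then $K<\log_2(5v_h/\mu)$.
\item If an optimal mechanism has $K\geq2$ items, then $v_h>R_Kv_l$.
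\item Conversely, let $c(q)=q^2/2$, $q_h\geq v_h$, $K\geq2$ and $v_h>R_Kv_l>0$. Then for some distribution on $[v_l,v_h]$, every optimal mechanism has at least $K$ items.
\end{enumerate}
\end{theorem}

For example, if the highest value is at most seven times the lowest, two items always suffice. If it is at most a thousand times the lowest, nine suffice. The first part remains informative when $v_l=0$.

The reason is that each item at least doubles the increment in virtual values. Let $\phi_k\triangleq(r_k-r_{k+1})/f_k$ be the virtual value, with $\phi_0=0$, and define
\[
\delta_k\triangleq\phi_k-\phi_{k-1},\qquad Z_k\triangleq w_k-\phi_{k-1}\geq\delta_k.
\]

\begin{proposition}[Doubling]\label{prop:double}\quad\newline
Every optimal mechanism satisfies $\delta_k\geq2Z_{k-1}$ for $2\leq k\leq K$.
\end{proposition}

To see where the factor two comes from, take quadratic cost and consider a small group whose value exceeds that of the top pool by $x$. Giving the group its own item creates surplus $x^2/2$ per member. It also concedes a rent of $x$ on the top quality increment $d$. The new item pays only if $x>2d$. Starting from the value $1$, this produces the values $1,3,7,15,\dots$. The theorem shows that larger groups do not lower these thresholds, except when $K=2$.

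\section{Conclusion}

Control over information makes the optimal menu finite, and it also makes all but a few of its items nearly irrelevant for profit. We found the trade-off between the length of the menu and the value of variety up to an absolute constant. With convex marginal cost, we found the largest number of items for each range of values.

Two questions remain open. We have not determined the best constant in Theorem \ref{thm:main}, which lies between $1/500$ and $200$. Also, our extremal examples have very rare high values. If the loss is measured against $v_hq_h$ rather than $\mu q_h$, then \eqref{eq:main} still applies, but a faster exponential rate may hold.

\newpage

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
The functions $X_m$ are bounded, and the $W_m$ are bounded on compact subsets of $[0,1)$. By Helly's theorem, a subsequence converges at all continuity points of a limit $(W,X)$. The $W_m$ are uniformly integrable, so $W$ is feasible for $F$.

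Let $T(q)=\inf\{t:X(t)\geq q\}$, with $T(q)=1$ if the set is empty. Revenue equals $\int_0^{q_h}r(T(q))\,dq$. With the analogous notation for $(W_m,X_m)$, we have $T_m\to T$ almost everywhere. At such points, $\limsup_mr_m(T_m(q))\leq r(T(q))$. For $T(q)<1$, this follows from monotonicity and the right continuity of $W$. For $T(q)=1$, it follows from $r_m(t)\leq\int_t^1F_m^{-1}$. The $r_m$ are uniformly bounded, so Fatou's lemma shows that revenue is upper semicontinuous. Applying this to a maximizing sequence, and restoring (M), gives existence.
\end{proof}

For Theorem \ref{thm:sharp}, we first reduce the seller's problem to a choice of a subset. Fix positive numbers $D_1,\dots,D_N$ and $E_1,\dots,E_N$. For $\eta\in(0,1)$, let $\sigma_k=\eta^{k-1}$, and define the values and the inventory by
\[
F^{-1}(t)=\sum_k\frac{E_k}{\sigma_k}\mathbf 1\{1-t\leq\sigma_k\},\qquad G^{-1}(t)=\sum_kD_k\mathbf 1\{1-t\leq\sigma_k\}.
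\]
Then $\mu=\sum_kE_k$, and we take $q_h=\sum_kD_k$. For $M\subset\{1,\dots,N\}$, let
\[
J(M)\triangleq\sum_{i\leq j}D_iE_j\,\mathbf 1\big\{|M\cap[i,j]|=1\big\}.
\]

\begin{lemma}[Thin Tails]\label{lem:thin}\quad\newline
For every $\eta$, $\Pi^*\geq J(\{1,\dots,N\})=\sum_kD_kE_k$. For every $n\geq1$,
\[
\limsup_{\eta\to0}\Pi_n\leq\max_{|M|\leq n}J(M).
\]
\end{lemma}

\begin{proof}
The pair $(F^{-1},G^{-1})$ gives the first claim. For the second, take a mechanism with at most $n$ items and zero cost. We may assume that $W$ is constant on the buyers of each item. In the notation of Section \ref{sec:pool}, the constraints on $X$ and $W$ imply
\begin{equation}\label{eq:feas}
q_l\leq\sum_iD_i\min\{1,\sigma_i/S_l\},\qquad\sum_{l'\geq l}f_{l'}w_{l'}\leq\sum_iE_i\min\{1,S_l/\sigma_i\}.
\end{equation}

Let $\kappa=\eta^{1/(n+1)}$. For each $k<N$, the interval $[\sigma_{k+1},\sigma_k]$ contains $n+1$ disjoint open intervals of the form $(\kappa b,b)$. One of them, say $(\kappa b_k,b_k)$, contains no $S_l$. Place item $l$ in group $k$ if $b_k\leq S_l\leq\kappa b_{k-1}$, with the conventions $\kappa b_0=1$ and $b_N=0$. Let $M$ be the set of nonempty groups, so that $|M|\leq n$. Let $x_k$ and $y_k$ be the sums of $d_l$ and of $f_lw_l$ over group $k$.

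Consider an item $l$ in group $k$. Those who buy $l$ or a higher item in the same group have mass at least $(1-\kappa)S_l$ and expected values at least $w_l$. So $r_l\leq y_k/(1-\kappa)$, and revenue is at most $\sum_kx_ky_k/(1-\kappa)$. Moreover, $\sigma_i/S_l\leq\kappa$ for $i>k$, and $S_l/\sigma_i\leq\kappa$ for $i<k$. By \eqref{eq:feas}, the constraints
\begin{equation}\label{eq:nested}
\sum_{i\leq k}x_i\leq\sum_{i\leq k}D_i,\qquad\sum_{i\geq k}y_i\leq\sum_{i\geq k}E_i,\qquad k\in M,
\end{equation}
hold up to errors $\kappa q_h$ and $\kappa\mu$. Hence $\limsup\Pi_n$ is at most the maximum of $\sum_kx_ky_k$ over $|M|\leq n$ and nonnegative $x,y$ that are supported on $M$ and satisfy \eqref{eq:nested}.

Choose a maximizer with $|M|$ smallest. The objective is bilinear, so we may take $x$ and $y$ to be vertices of their respective polytopes. All their coordinates in $M$ are positive, since otherwise an index could be dropped. Therefore all the constraints in \eqref{eq:nested} bind. This means that $x_k$ is the sum of the $D_i$ for which $k$ is the first element of $M$ weakly above $i$. Likewise, $y_k$ is the sum of the $E_j$ for which $k$ is the last element of $M$ weakly below $j$. So the maximum equals $J(M)$.
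\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $m=\lfloor n/2\rfloor+1$, so that $2m>n$. We call $J(\{1,\dots,N\})-J(M)$ the \emph{loss} of $M$.

\emph{Step 1: The lower half.} On the indices $1,\dots,m$, let
\[
D_k=3^{k-m},\qquad E_k=(5/9)^{k-m},\qquad T_k\triangleq D_kE_k=(5/3)^{k-m}.
\]
We claim that every proper subset $M$ has a loss of at least $T_1/9$, and of at least $5/9$ if $m\notin M$.

The loss is $\sum_{k\notin M}T_k$ less the gains $D_iE_j$ from pairs $i<j$ with exactly one element of $M$ in $[i,j]$. Divide the omitted indices into maximal runs. Within this step, extend the formulas for $D_k$ and $E_k$ to all integers, and charge a run $[a,b]$ with
\begin{equation}\label{eq:charge}
(D_{a-1}+D_{a-2})\sum_{j=a}^bE_j+E_{b+1}\sum_{i=a}^bD_i+\sum_{i=a}^{b-1}D_i\sum_{j\geq b+2}E_j.
\end{equation}
These charges cover all gains. Indeed, let $k$ be the element of $M$ in $[i,j]$. If $j=k$, the pair appears in the second term for the run below $k$. If $j>k$ and $i\geq k-1$, it appears in the first term for the run above $k$. If $j>k$ and $i\leq k-2$, it appears in the third term for the run below $k$.

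The charge \eqref{eq:charge} is at most $\sum_{k=a}^bT_k$, as we now check.
\begin{itemize}
\item For a run of length one, it equals $(\frac49+\frac59)T_b=T_b$.
\item For a run of length two, it equals $(\frac{56}{135}+\frac{20}{27}+\frac{25}{108})T_b<\frac85T_b=T_a+T_b$.
\item For a longer run, the first term is at most $T_a$. The other two total at most $(\frac56+\frac{25}{72})T_b<T_{b-1}+T_b$.
\end{itemize}
For the lowest run, the charged amount $D_{a-2}E_a=T_a/9$ is not an actual gain. If $m\notin M$, neither is the charged amount $D_mE_{m+1}=5/9$. This proves the claim.

\emph{Step 2: The upper half.} Extend the sequences to $N=2m$ by
\[
D_{2m+1-k}=9E_k,\qquad E_{2m+1-k}=D_k/9,\qquad1\leq k\leq m.
\]
The upper half of $J$ is the mirror image of the lower half. The terms with $i\leq m<j$ total at most $\frac32\cdot\frac16=\frac14$, and they vanish if $m$ and $m+1$ both belong to $M$. By Step 1, every proper subset therefore has a loss of at least $\min\{T_1/9,\ \frac59-\frac14\}=T_1/9$.

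\emph{Step 3: Further items.} Suppose that every proper subset of $\{1,\dots,N\}$ has a positive loss. Append an index with $D_{N+1}>D_N$ and with $E_{N+1}$ small. A set that omits an earlier index keeps its loss, up to an error of at most $2E_{N+1}\sum_kD_k$. The set that omits only $N+1$ has the loss $(D_{N+1}-D_N)E_{N+1}>0$. So every proper subset again has a positive loss.

Repeat this $K-n-1$ times, keeping each new $D_k$ below $10(9/5)^{m-1}$. This is possible because $D_{2m}=9(9/5)^{m-1}$. We obtain $N\geq K$ indices with
\[
q_h\leq\Big(\tfrac32+\tfrac{81}4+10(K-n-1)\Big)\Big(\tfrac95\Big)^{m-1}\leq22(K-n)\Big(\tfrac95\Big)^{m-1},\qquad\mu\leq\tfrac52\Big(\tfrac95\Big)^{m-1}.
\]
For small $\eta$, Lemma \ref{lem:thin} gives $\Pi^*>\Pi_{N-1}$, so every optimal mechanism has at least $K$ items. A set of at most $n$ indices omits one of the first $2m$. So, up to an arbitrarily small error, $\Pi^*-\Pi_n$ is at least
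\[
\frac{T_1}9=\frac{(3/5)^{m-1}}9\geq\frac{\mu q_h\,\theta^{\,m-1}}{495\,(K-n)}.
\]
Since $m-1\leq n/2$, the theorem follows.

Finally, start Step 3 from $N=1$ and $D_1=q_l$, and keep all $D_k$ close to $q_l$. This proves the statement about $q_h/q_l$ in Section \ref{sec:sharp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:double}]
Let $\pi(\phi)=\max_{q\in[0,q_h]}\{\phi q-c(q)\}$, and let $g=\pi'$ be the maximizer. On $\mathbb R_+$, the function $g$ is concave and nondecreasing, with $g(0)=0$. Profit equals $\sum_kf_k(\phi_kq_k-c(q_k))$. Since the qualities are strictly ordered, each can be perturbed separately. Hence $q_k=g(\phi_k)$ and $0<\phi_1<\dots<\phi_K=w_K$.

Let $\rho_k=S_k/S_{k-1}$, with $\rho_{K+1}=0$. From the definitions, $Z_1=w_1$, $Z_K=\delta_K$, and for $k\geq2$,
\begin{equation}\label{eq:Z}
w_k-w_{k-1}=h_{k-1}Z_k,\qquad Z_{k-1}=\delta_{k-1}+\rho_kZ_k.
\end{equation}
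Fix $k\geq2$, and write $f=f_{k-1}+f_k$, $\beta=f_k/f$ and $\tau=\delta_k/Z_k\in(0,1]$. Then $B_k=\beta(1-\beta)fZ_k$.

\emph{Step 1: Pooling with a new quality.} Pool the buyers of items $k-1$ and $k$. Their virtual value becomes $\phi_{k-1}+u$, where
\[
u=\beta\delta_k+B_k/f=\beta(\tau+1-\beta)Z_k.
\]
The revenue attributed to item $k-2$ falls by $B_kq_{k-2}$. Let
\[
\Gamma(x)=\int_0^x\big(g(\phi_{k-1}+y)-q_{k-1}\big)\,dy.
\]
Give the pool the quality $g(\phi_{k-1}+u')$, where $u'=\min\{u,\delta_k\}$. Profit changes by at least
\[
B_kd_{k-1}+f\,\Gamma(u')-\beta f\,\Gamma(\delta_k).
\]
This cannot be positive, so $u<\delta_k$. The concavity of $g$ gives
\[
\Gamma(u)\geq\frac{u^2}{\delta_k^2}\,\Gamma(\delta_k),\qquad\Gamma(\delta_k)\leq\frac{d_{k-1}}{\delta_{k-1}}\cdot\frac{\delta_k^2}2.
\]
Hence $2\beta(1-\beta)Z_k\delta_{k-1}\leq\beta\delta_k^2-u^2$, which simplifies to
\begin{equation}\label{eq:N}
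0<\frac{2\delta_{k-1}}{Z_k}\leq\tau^2-2\beta\tau-\beta(1-\beta).
\end{equation}
In particular, $\beta\leq\tau/2$. Using this in \eqref{eq:N} once more,
\begin{equation}\label{eq:beta}
\beta\leq\frac{2\tau^2}{2+3\tau}\leq\frac{\tau(1+\tau)}{3+\tau}.
\end{equation}

\emph{Step 2: Backward induction.} Suppose that $k=K$, or that the proposition holds for $k+1$. By \eqref{eq:Z}, $1-\tau\geq2\rho_{k+1}$. Since $\beta\geq f_k/S_{k-1}=\rho_k(1-\rho_{k+1})$, we get
\begin{equation}\label{eq:rho}
\rho_k\leq\frac{2\beta}{1+\tau}.
\end{equation}
Combining \eqref{eq:Z}--\eqref{eq:rho} with $\beta\leq\tau/2$,
\begin{equation}\label{eq:s}
\frac{2Z_{k-1}}{Z_k}\leq\tau^2+\beta\left(\frac{(1-\tau)(3+\tau)}{1+\tau}-\frac\tau2\right)\leq\tau-\frac{\beta\tau}2.
\end{equation}
Thus $2Z_{k-1}\leq\tau Z_k=\delta_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mr}]
We keep the notation of the previous proof.

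\emph{Part 1.} By Proposition \ref{prop:double}, $Z_k\leq2^{k-K}Z_K\leq2^{k-K}v_h$. Let $x_k=2\rho_k$. The previous proof gives $x_k\leq\delta_k/Z_k\leq1-x_{k+1}$. Hence $x_kx_{k+1}\leq1/4$ and $x_k(1+x_{k+1})\leq1$. The mean $\mu$ is at most the mean value of those who buy. So by \eqref{eq:Z},
\begin{align*}
\mu&\leq\sum_k\frac{S_k}{S_1}(w_k-w_{k-1})\leq2^{1-K}v_h\,(1+x_2+x_2x_3+\cdots)\\
&\leq2^{1-K}v_h\left(1+1+\tfrac14+\tfrac1{16}+\cdots\right)=\tfrac{14}3\,2^{-K}v_h,
\end{align*}
where we grouped the terms after the first in pairs.

\emph{Part 2.} Let $\beta$ and $\tau$ refer to $k=2$. If $K=2$, then $\tau=1$ and $\rho_2=\beta$. By \eqref{eq:N}, $0<2\delta_1/Z_2\leq1-3\beta+\beta^2$, so $\beta<(3-\sqrt5)/2$. Therefore
\[
\frac{w_2}{w_1}=\frac{1+\delta_1/Z_2}{\beta+\delta_1/Z_2}\geq1+\frac{2}{1+\beta^2/(1-\beta)}>R_2.
\]
The last step holds because the middle expression is decreasing in $\beta$ and equals $R_2$ at $\beta=(3-\sqrt5)/2$.

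Now let $K\geq3$, and write $L=2^{K-1}-1\geq3$ and $s=2w_1/Z_2$. Proposition \ref{prop:double} gives $\delta_k\geq2^{k-2}Z_2$ for $k\geq3$. Also, $\delta_1=(s/2-\rho_2)Z_2$ and $\delta_2=\tau Z_2$. Since $w_K=\sum_k\delta_k$,
\[
\frac{w_K-(2^K-1)w_1}{Z_2}\geq L(1-s)-(1-\tau)-\rho_2.
\]
By \eqref{eq:s}, $1-s\geq1-\tau+\beta\tau/2$. By \eqref{eq:rho} and $\beta\leq1/2$, we have $\rho_2\leq\beta(2-\tau)\leq\beta\tau+1-\tau$. So the right-hand side is at least $\beta\tau/2>0$.

In both cases, $v_h\geq w_K>R_Kw_1\geq R_Kv_l$.

\emph{Part 3.} Normalize $v_l=1$. With quadratic cost and $q_h\geq v_h$, we have $q_k=\phi_k$.

For $K=2$, put mass $s<1/v_h$ on $v_h$ and the rest on $1$. Under complete disclosure the lower virtual value is positive, so two items earn more than $sv_h^2/2$. A single item sold to a mass $S\leq s$ earns at most $sv_h^2/2$. For $S\in[s,1]$, it earns at most $(S+(v_h-1)s)^2/(2S)$, which is convex in $S$. So $\Pi_1\leq\max\{sv_h^2,\mu^2\}/2$. At $s=1/v_h$, the inequality $sv_h^2>\mu^2$ reads $(v_h-1)(v_h^2-3v_h+1)>0$, which holds. Hence $\Pi^*>\Pi_1$ for $s$ slightly below $1/v_h$.

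For $K\geq3$, let $v_k=2^k-1+\varepsilon(4^k-4)$, with $\varepsilon\in(0,1)$ so small that $v_K\leq v_h$. Then $v_1=1$, and
\begin{equation}\label{eq:gap}
v_{k+1}>3v_k-2(2^{k-1}-1)(1-\varepsilon).
\end{equation}
If a distribution on $[1,v_h]$ is close enough to the point mass at $1$, every optimal mechanism has $q_1\geq1-\varepsilon$. Indeed, by Lemma \ref{lem:compact}, optimal allocations converge to $X\equiv1$, and the first item goes to at least half of those who buy because $\rho_2\leq1/2$. We consider only such distributions. By Proposition \ref{prop:double}, their optimal mechanisms satisfy $q_k\geq(2^k-1)(1-\varepsilon)$.

We construct distributions $F_k$ on $\{v_1,\dots,v_k\}$ under which every optimal mechanism has at least $k$ items. Let $F_1$ be the point mass at $1$. Obtain $F_{k+1}$ from $F_k$ by moving a small mass $\eta$ from $v_k$ to $v\triangleq v_{k+1}$. This does not lower the optimal profit.

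Suppose that, along a sequence $\eta\to0$, there are optimal mechanisms with at most $k$ items. By Lemma \ref{lem:compact}, a subsequence converges to a pair that is optimal for $F_k$. This limit must have $k$ items. So for small $\eta$ the mechanisms have exactly $k$ items, and the mass of the top pool is bounded away from zero. Hence $w_k\leq v_k+o(1)$. Since $d_k=w_k-q_{k-1}$, inequality \eqref{eq:gap} gives
\begin{equation}\label{eq:sliver}
v-w_k>2d_k.
\end{equation}

The top pool contains a positive mass of buyers with latent value $v$. To see this, write revenue as $\sum_l(d_l/h_l)f_lw_l$. The weights $d_l/h_l$ are nondecreasing, as in the proof of Lemma \ref{lem:ends}. The top weight is strictly the largest, since $d_{k-1}/h_{k-1}\leq2d_{k-1}<d_k$ when $k\geq2$. Excluded buyers have weight zero. If the top pool had no buyers with value $v$, exchanging a small mass of its members for such buyers would raise revenue.

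Now separate a small mass $\nu$ of these buyers from the top pool, and sell them quality $v$. Revenue from the increment $d_k$ falls by $\nu d_k(v-w_k)+O(\nu^2)$. The new increment earns $\nu(v-w_k)^2/2$ net of cost. By \eqref{eq:sliver}, profit rises, a contradiction. So for small $\eta$, every optimal mechanism for $F_{k+1}$ has at least $k+1$ items. The distribution $F_K$ proves the claim.
\end{proof}

\newpage

\section*{References}

\begin{description}
\item[] Balcan, M.-F., T. Pagare, and K. Singh (2026): ``Learning to Price with Persuasion,'' arXiv:2608.16699.
\item[] Bergemann, D., T. Heumann, and S. Morris (2026a): ``Screening with Persuasion,'' \emph{Journal of Political Economy}, 134, 570--625; arXiv:2212.03360.
\item[] Bergemann, D., T. Heumann, and S. Morris (2026b): ``Information Design and Mechanism Design: An Integrated Framework,'' arXiv:2601.17267.
\item[] Bergemann, D., and M. Pesendorfer (2007): ``Information Structures in Optimal Auctions,'' \emph{Journal of Economic Theory}, 137, 580--609.
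\item[] Bergemann, D., E. Yeh, and J. Zhang (2021): ``Nonlinear Pricing with Finite Information,'' \emph{Games and Economic Behavior}, 130, 62--84.
\item[] Cai, Y., Y. Li, and J. Wu (2024): ``Algorithmic Information Disclosure in Optimal Auctions,'' arXiv:2403.08145.
\item[] Kamenica, E., and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.
\item[] Kleiner, A., B. Moldovanu, and P. Strack (2021): ``Extreme Points and Majorization: Economic Applications,'' \emph{Econometrica}, 89, 1557--1593.
\item[] Loertscher, S., and E. Muir (2022): ``Monopoly Pricing, Optimal Randomization, and Resale,'' \emph{Journal of Political Economy}, 130, 566--635.
\item[] Mussa, M., and S. Rosen (1978): ``Monopoly and Product Quality,'' \emph{Journal of Economic Theory}, 18, 301--317.
\item[] Myerson, R. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.
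\item[] Wilson, R. (1989): ``Efficient and Competitive Rationing,'' \emph{Econometrica}, 57, 1--40.
\end{description}

\end{document}
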